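\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bI}{\mathbf I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Integrals of motion for toric Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integrals of motion (IMs) of a deformed $W$-algebra come in several
families which commute with one another. This duality has been established
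case by case, for data attached to affine Lie algebras and superalgebras. We
show that it holds for every toric Calabi--Yau threefold singularity, that is,
for every convex lattice polygon. With each side of the polygon we associate
infinitely many algebraically independent operators on a Fock space, with
coefficients in a quantum torus. We prove that all operators from all sides
commute. Polygons with interior lattice points give systems of a new kind. For a
primitive side, the vacuum value of the first IM is a combination of
Goncharov--Kenyon dimer Hamiltonians. The proof uses no $R$-matrix. It rests on
a general criterion which reduces the commutativity of multiple integrals to a
statement about two currents.
\end{abstract}

\maketitle

\section{Introduction}

A $W$-algebra carries two kinds of conserved charges, the local integrals of
motion (IMs) \cite{FF} and the non-local ones \cite{BLZ}. Both have two-parameter
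deformations, in which they become multiple integrals of currents against
kernels made of theta functions. The two deformed families use different
currents and different elliptic nomes. The fact that they nevertheless commute is
called duality.

In type $A$, transfer matrices of quantum toroidal algebras explain why each
family is commutative \cite{FJM1}. Duality has required a separate calculation in
each case. It was proved for type $A$ in \cite{FKSW,KS}, for the pair
$(\mathfrak{gl}_m,\mathfrak{gl}_n)$ in \cite{FJM2}, and for three families attached
to the $\widehat{\mathfrak{sl}}_2$ coset algebra in \cite{FJM3}. Recently Jimbo and
Kojima \cite{JK} proved it for type $D_l$, with the local IMs of \cite{FJMV}. They
work without an $R$-matrix, and follow one by one the new poles that appear after
each residue is taken. This raises two questions. For which data do dual families
exist, and why does a cancellation between two currents persist in integrals of
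arbitrary dimension?

The examples above come from affine Lie algebras and superalgebras. A much larger
supply of data comes from toric Calabi--Yau threefolds, which are described by
convex lattice polygons. Polygons without interior lattice points lead back to the
types $\mathfrak{gl}_{m|n}$ and $D(2,1;\alpha)$. All other polygons give threefolds
with compact divisors, and their quivers are not symmetric. For these, Galakhov, Li
and Yamazaki \cite{GLY} found obstructions to building integrable models from
$R$-matrices. On the other hand, Goncharov and Kenyon \cite{GK} attached to every
polygon a quantum integrable system with finitely many degrees of freedom.

In the present paper we construct IMs for an arbitrary polygon $\Delta$ and prove
their duality. For each side $e$ of lattice length $n$, each $N\ge1$, and each
$\vartheta$ in an $n$-dimensional space of theta functions, we define an operator
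$\bI^e_N(\vartheta)$. It acts on a Fock space of $2\,\mathrm{Area}(\Delta)$ bosons.
Our main result is
\[
[\bI^e_N(\vartheta),\bI^{e'}_{N'}(\vartheta')]=0
\qquad\text{for all } e,e',N,N',\vartheta,\vartheta'.
\]
Thus there are as many mutually dual families as $\Delta$ has sides. For a quiver
that is not symmetric, the highest weight parameters of the Fock space must be
replaced by generators of a quantum torus. The vacuum values of the IMs are then
commuting elements of this torus. For $N=1$ and a primitive side we express them
through the Hamiltonians of \cite{GK}. We do not identify them for higher $N$.

Our answer to the second question is Proposition \ref{prop:criterion}. Suppose
that the poles between two groups of variables cancel, one pair of variables at a
time, after summation over shifts by the two nomes. Then all these poles can be
removed at once by adding total differences. No information on the positions of the
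remaining poles is needed. To integrate the result we need generic parameters, which
the toric setting provides. The singularity of type $D_l$ is not toric, and the
theorems of \cite{JK} are not special cases of ours.

Several ingredients are due to others. Vertex operators for branes on toric
Calabi--Yau varieties, with contractions given by the Euler form, appear in the work
of Kimura and Noshita \cite{KN}. The passage from quantum cluster variables to
vertex operators is studied in \cite{BBF}. Our kernels are those of type $A$, and we
quote a theta function identity from \cite{FJM4}. The exchange of components in Lemma
\ref{lem:cancel} is analogous to the exchange of loops between two dimer covers in
\cite{GK}. In Section \ref{sec:duality} we use the partial fractions of Brion and
Vergne \cite{BV}.

The text is organized as follows. Section \ref{sec:dimer} treats the combinatorics of
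dimer models, and Section \ref{sec:currents} introduces the currents. In Section
\ref{sec:main} we define the IMs and state the theorems. Sections
\ref{sec:comm}--\ref{sec:indep} contain the proofs. Appendix \ref{app} justifies the
analytic continuation of our integrals.

\medskip
\noindent\textit{Notation.}\quad
We write $(z;p)_\infty=\prod_{k\ge0}(1-p^kz)$ and
$\Theta(z)=(z;p)_\infty(p/z;p)_\infty$. For a sum of monomials $f=\sum_jc_jy_j$ with
$c_j\in\Z$, we set
\[
\langle f\rangle=\prod_j(1-y_j)^{c_j},\qquad
\sh(f)=\prod_j\bigl(y_j^{-1/2}-y_j^{1/2}\bigr)^{c_j}.
\]
The second symbol is used only for finite sums. The indicator function of a set $P$
is $1_P$.

\section{Dimer models}\label{sec:dimer}

\subsection{Boxes}

Let $\Delta$ be a convex lattice polygon with vertices $v_1,\dots,v_L$. Let
$M\cong\Z^3$ be the group of integral affine functions on the plane, embedded in
$\Z^L$ by their values at the vertices. It contains $\one=(1,\dots,1)$. We order
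$\Z^L$ coordinatewise.

Fix a consistent dimer model with polygon $\Delta$. One exists for every $\Delta$
\cite{Gu,IU}. Its dual is a quiver $Q$ on the torus whose faces are oriented cycles.
The vertex set $I$ of $Q$ has $2\,\mathrm{Area}(\Delta)$ elements. A perfect matching
is a set of arrows containing exactly one arrow of each face. Each $v_j$ carries a
unique perfect matching $D_j$. Give an arrow $a$ the degree
$(1_{D_j}(a))_j\in\Z^L$. Let $\Xi\subset\Z^L$ be the set of degrees of walks from a
base vertex, where an arrow traversed backwards counts negatively. Elements of $\Xi$
are called boxes, and lifts of arrows are written $\xi\to\eta$.

We use the following known facts \cite{Br,Gu,IU}; see also the survey \cite{Bo}.
\begin{itemize}
\item[(D1)] The set $\Xi$ is stable under $M$, with $\Xi/M=I$, and $\Xi/\Z\one$ is the
vertex set of the lift of $Q$ to the plane. There is a directed path from $\xi$ to
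$\eta$ if and only if $\xi\le\eta$.
\item[(D2)] Graded modules over the Jacobi algebra of $Q$ are the representations of
the poset $\Xi$. This algebra is noetherian and $3$-Calabi--Yau. The simple module at
$\xi$ has the projective resolution
\[
0\to P_{\xi+\one}\to\bigoplus_{\eta\to\xi+\one}P_\eta\to
\bigoplus_{\xi\to\eta}P_\eta\to P_\xi .
\]
\item[(D3)] The symmetric difference of $D_j$ and $D_{j+1}$ is a union of zigzag
paths, along which the arrows of $D_j$ and $D_{j+1}$ alternate. No zigzag path is
homologous to zero.
\end{itemize}
Here a zigzag path is a path in which any two consecutive arrows are consecutive on a
face, these faces lying alternately on the left and on the right.

By (D2), the M\"obius function of $\Xi$ is
\[
\mu(\xi,\eta)=\delta_{\xi,\eta}-\#\{\xi\to\eta\}+\#\{\eta\to\xi+\one\}
-\delta_{\xi+\one,\eta}.
\]
It vanishes unless $\xi\le\eta\le\xi+\one$, and
$\mu(\xi,\eta+\one)=-\mu(\eta,\xi)$.

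\subsection{Strips}

Let $e$ be a side of lattice length $n$, and number its end points $v_1,v_2$. Let
$\la_e\in M$ be the primitive function which vanishes on $e$ and is positive at the
other vertices. Choose $\la_e'\in M$ with values $n,0$ at $v_1,v_2$. The
\emph{strips} of $e$ are the sets
\[
S_{\alpha,\beta}=\{\xi\in\Xi\mid \xi_1=\alpha,\ \xi_2=\beta\}.
\]
The \emph{offset} from $S_{\alpha,\beta}$ to $S_{\alpha',\beta'}$ is
$(\alpha'-\alpha,\beta'-\beta)$. Modulo $M$ there are $n$ strips, labeled by
$\alpha-\beta$ modulo $n$. They are non-empty, because for large $k$ a path from $\xi$
to $\xi+\la_e'+k\la_e$ visits all labels. The stabilizer of a strip is $\Z\la_e$, and
it has finitely many orbits on the strip. Strips of different sides have finite
intersection, since the $\la_e$ are pairwise linearly independent.

A \emph{half-strip} in a strip $S$ is an upper set $E\subset S$ other than $\emptyset$
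and $S$. For $\xi,\eta\in S$ we have $\xi\le\eta+k\la_e$ for large $k$. Hence $E$ is
bounded below, $S\setminus E$ is bounded above, and there are finitely many
half-strips in $S$ up to translation.

If $P$ is a finite set or a half-strip and $P'\subset\Xi$, we set
\[
k_P(\eta)=\sum_{\xi\in P}\mu(\xi,\eta),\qquad
\chi_0(P,P')=\sum_{\eta\in P'}k_P(\eta).
\]
In the identity $\sum_{\xi\ge\zeta}\mu(\xi,\eta)=\delta_{\zeta,\eta}$, take $\zeta$
far down in each of four neighboring strips. By inclusion and exclusion,
\begin{equation}\label{eq:strip0}
\sum_{\xi\in S}\mu(\xi,\eta)=0\qquad\text{for all }\eta\in\Xi.
\end{equation}
So $k_E$ has finite support, and $\chi_0$ is well defined. In the same way, take
$\zeta$ far up in $\sum_{\eta\le\zeta}k_E(\eta)=1_E(\zeta)$. For $E\subset S$ and a
strip $S'$ of any side we obtain
\begin{equation}\label{eq:rank}
\chi_0(E,S')=\begin{cases}
(-1)^{\alpha+\beta}&\text{if $S'$ has the same side and offset }
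(\alpha,\beta)\in\{0,1\}^2,\\
0&\text{otherwise.}\end{cases}
\end{equation}
For another half-strip $E'$, the double sum $\chi_0(E',S\setminus E)$ is finite.
Interchanging its order and using \eqref{eq:strip0} gives
\begin{equation}\label{eq:serre}
\chi_0(E,E'+\one)+\chi_0(E',E)=\chi_0(E',S).
\end{equation}

Let $b(C)$ be the number of connected components of a set $C$ of boxes, with respect
to the arrows inside $C$. We call $C$ convex if it contains every box lying between
two of its elements.

\begin{lem}\label{lem:euler}
Let $E\subset S$ and $E'\subset S'$ be half-strips.

(i) If $C\subset S$ is finite, convex and connected, then $\chi_0(C,C)=1$.

(ii) Let $S,S'$ belong to the same side. According to the offset from $S$ to $S'$,
\[
\chi_0(E,E')=\begin{cases}
1-b(E\setminus E')&\text{for }(0,0),\\
-1_{E'}(f(E))&\text{for }(1,0),\ (0,1),\\
b((E'-\one)\setminus E)&\text{for }(1,1),\\
0&\text{otherwise.}\end{cases}
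\]
Here $f(E)\in S'$ is a box independent of $E'$, and $f(\tilde E)\le f(E)$ if
$\tilde E\supset E$. Moreover $\chi_0(E,E+k\la_e)=0$ for $k\ge1$.

(iii) Let $S,S'$ belong to different sides. Then $\chi_0(E,E')\ge0$, unless there is a
non-empty $C\subset E\cap(S'\setminus E')$ such that $E\setminus C$ and $E'\cup C$ are
half-strips.
\end{lem}

\begin{proof}
(i) The strip $S$ embeds in the plane. Form a cell complex from $C$, the arrows inside
$C$, and one $2$-cell for each arrow $\eta\to\xi+\one$ with $\xi,\eta\in C$. This cell
is the union of the two faces of the arrow. Its boundary lies in $C$ by convexity. The
Euler characteristic of the complex is $\chi_0(C,C)$, so it suffices to show that the
complex has no holes.

By (D3), a face either contains an arrow of $D_1\cap D_2$ or lies along a zigzag path
of $e$. The faces along a zigzag path form an unbounded chain, glued along arrows which
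do not lie in $S$. Hence the interior of a simple loop in our complex is tiled by
pairs of faces of the first kind, and all vertices in it belong to $S$. Such a vertex
$\xi$ lies on a directed path in $S$ through all $\xi+k\la_e$. This path meets the loop
both before and after $\xi$. Therefore $\xi\in C$, and the loop is filled.

(ii) For the offset $(0,0)$, put $C=E\setminus E'$. By \eqref{eq:rank},
\[
\chi_0(E,E')=1-\chi_0(E,S\setminus E')=1-\chi_0(C,C),
\]
and (i) applies to each component of $C$. The offset $(1,1)$ follows from
\eqref{eq:serre}.

For the offsets $(1,0)$ and $(0,1)$, the arrows contributing to $\mu$ are grouped by
(D3) into sequences $\xi^k\to\eta^k\to\xi^{k+1}+\one$, $k\in\Z$, with $\xi^k\in S$ and
$\eta^k\in S'$. Consecutive arrows lie on a face, so $\xi^{k+1}\le\xi^k$ and
$\eta^{k+1}\le\eta^k$. Both sequences are periodic up to a non-zero multiple of
$\la_e$. Such a zigzag contributes $-1$ to $k_E$ at the single box $\eta^k$, where $k$
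is the largest index with $\xi^k\in E$. By \eqref{eq:rank} there is exactly one
zigzag. We take $f(E)=\eta^k$.

Finally, let $\eta\in E+\la_e$. Every $\xi\in S$ with $\mu(\xi,\eta)\neq0$ satisfies
$\xi\ge\eta-\la_e$, so it lies in $E$. Hence $k_E(\eta)=0$ by \eqref{eq:strip0}.

(iii) Regard convex sets as modules with a one-dimensional space at each box. Then
$\chi_0(E,E')=\sum_i(-1)^i\dim\Ext^i(E,E')$. The module $E$ has no simple submodule, so
its projective dimension is at most two by (D2). Let $e'$ be the side of $S'$. The
central element of degree $\la_{e'}$ acts by zero on $E$ and invertibly on $S'$. Hence
$\Ext^*(E,S')=0$, and $\Ext^1(E,E')=\Hom(E,S'/E')$. The image of a non-zero
homomorphism is a set $C$ as in the statement. If there is no such $C$, only even $i$
contribute.
\end{proof}

\subsection{The Euler form}

Our parameter is $\tau\in\Hom(M,\C)$. We put $t^\la=e^{\tau(\la)}$ for
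$\la\in M\otimes\mathbb Q$, and
\[
q=t^{\one},\qquad p_e=t^{\la_e}.
\]
We assume $|p_e|<1$ for every side under consideration. This holds for all sides if
$-\operatorname{Re}\tau$ is evaluation at an interior point of $\Delta$. We also assume
that $\tau$ is generic, meaning that $t^\la\ne1$ for $0\ne\la\in M$. When $e$ is fixed
we write
\[
p=p_e,\qquad \nu_1=t^{-\la_e'/n},\qquad \nu_2=p/(q\nu_1),\qquad h=\nu_1\nu_2 .
\]
The logarithms of $p,\nu_1,\nu_2$ are coordinates on the parameter space.

For finite sets or half-strips $P,P'$, define
\[
\chi(P,P')=\sum_{\la\in M}\chi_0(P+\la,P')\,t^\la .
\]
Then $\chi(P+\la,P'+\la')=t^{\la'-\la}\chi(P,P')$. We use this rule to extend $\chi$ to
translates by $M\otimes\mathbb Q$. As representatives of the strips of $e$ we take
\[
S_i=S_{i,0}-\tfrac in\la_e',\qquad 0\le i<n,
\]
and we call $i\in\Z/n\Z$ the color. Set
\[
\bar\chi_{ij}=\frac{(1+h)\delta_{j,i}-\nu_1\delta_{j,i+1}-\nu_2\delta_{j,i-1}}{1-p},
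\qquad C_{ij}=2\delta_{j,i}-\delta_{j,i+1}-\delta_{j,i-1},
\]
where $1/(1-p)$ is expanded in powers of $p$. Let $\bar\chi(P,P')=\bar\chi_{ij}$ for
half-strips in strips $S_i,S_j$ of the same side, and $\bar\chi(P,P')=0$ in all other
cases. By \eqref{eq:strip0}--\eqref{eq:serre}, the difference $\rho=\chi-\bar\chi$ is
always a finite sum, and
\begin{equation}\label{eq:rho}
\rho(P',P)=-q^{-1}\rho(P,P')\big|_{t\to t^{-1}} .
\end{equation}

\section{Currents}\label{sec:currents}

\subsection{Oscillators}

Consider the Heisenberg algebra with generators $a_{\xi,r}$, where $\xi\in\Xi$ and
$r\in\Z\setminus\{0\}$, and relations
\[
a_{\xi+\la,r}=t^{-r\la}a_{\xi,r},\qquad
[a_{\xi,r},a_{\eta,s}]=-\delta_{r+s,0}\frac{1-q^r}{r}\,\chi(\xi,\eta)\big|_{t\to t^r}.
\]
The bracket is antisymmetric by \eqref{eq:rho}. Let $\cF$ be the Fock space, with vacuum
killed by the $a_{\xi,r}$ with $r>0$. Set
\[
V_P(z)={:}\exp\Bigl(\sum_{r\ne0}\sum_{\xi\in P}a_{\xi,r}z^{-r}\Bigr){:}\,.
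\]
For a half-strip, the sum over $\xi$ consists of finitely many geometric series, which
we sum as rational functions of $p$. We have $V_{P+\la}(z)=V_P(t^\la z)$, which also
defines $V$ for rational translates, and
\begin{equation}\label{eq:contraction}
V_P(z)V_{P'}(w)=\bigl\langle(1-q)\chi(P,P')\,w/z\bigr\rangle\,{:}V_P(z)V_{P'}(w){:}\,.
\end{equation}
The operators $V_\xi(z)$ of single boxes play the role of root currents.

\subsection{Zero modes}

A finite set $C$ of boxes has a class $[C]\in\Z^I$. Let $\Lambda$ be obtained from $\Z^I$
by adding one free generator for each strip $S_i$ of each side. We take this generator
to be the class of one half-strip in $S_i$, and define the classes of the others by
$[E\sqcup C]=[E]+[C]$. By \eqref{eq:rho},
$\varepsilon([P],[P'])=\rho(P,P')|_{t=1}$ is a skew form on $\Lambda$. The zero modes
are the generators of the quantum torus
\[
X^\alpha X^\beta=(-q^{1/2})^{\varepsilon(\alpha,\beta)}X^{\alpha+\beta},
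\qquad\alpha,\beta\in\Lambda .
\]
On $\Z^I$ the form $\varepsilon$ is the antisymmetrized adjacency matrix of $Q$.

For $E\subset S_i$ put $\delta_{e,i}=[E]-[E+\la_e]\in\Z^I$. For each side,
$\sum_i\delta_{e,i}=\delta:=(1,\dots,1)$. The form $\varepsilon(\delta_{e,i},\cdot)$
equals $-C_{ij}$ on half-strips in the strip $S_j$ of $e$. It vanishes on $\Z^I$ and on
half-strips of other sides.

Let $\Lambda'\subset\Lambda$ be spanned by $\Z^I$ and, for each side, the sums
$\sum_i[E_i]$ with $E_i\subset S_i$. The elements $X^{\delta_{e,i}}$ are central in the
quantum torus of $\Lambda'$. Fix a character $\kappa:\Z^I\to\C^\times$ with
$\kappa(\delta)=1$. Let $\cA$ be the quotient of this torus by the relations
$X^{\delta_{e,i}}=\kappa(\delta_{e,i})$.

\subsection{Basic currents}

Mark one box $o$ in each $S_i$. Call $E\subset S_i$ \emph{normalized} if $o\in E$ and
$o-\la_e\notin E$. Each half-strip in $S_i$ has exactly one normalized translate by
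$\Z\la_e$. The basic currents of the side $e$ are the finite sums
\[
T^e_i(z)=\sum_{E\subset S_i\text{ normalized}}c_E\,X^{[E]}\,V_E(z),
\qquad c_E=\sh\bigl(\rho(E,E)\bigr).
\]
The number $c_E$ is finite and non-zero, because $\rho(E,E)$ has no constant term by
Lemma \ref{lem:euler}.

Take an ordered set $A$ of variables $z_a$, each with a side $e_a$ and a color $i_a$. Put
\[
\omega_{ab}(x)=\langle q\bar\chi_{ij}x\rangle\langle\bar\chi_{ji}/x\rangle
=\frac{\bigl(\Theta(1/x)\Theta(h/x)\bigr)^{\delta_{j,i}}}
{\Theta(\nu_2/x)^{\delta_{j,i+1}}\,\Theta(\nu_1/x)^{\delta_{j,i-1}}},
\qquad i=i_a,\ j=i_b,
\]
if $e_a=e_b$, and $\omega_{ab}=1$ otherwise. Define
\[
\Omega_A=\prod_{a\in A}^{\curvearrowright}T^{e_a}_{i_a}(z_a)\cdot
\prod_{a<b}\omega_{ab}(z_b/z_a).
\]
Set $\varphi_{E,E'}(x)=\langle\bar\chi(E,E')x\rangle\sh(\rho(E,E')x)$. By \eqref{eq:rho},
\[
\sh(\rho(E,E')x)\,\sh(\rho(E',E)/x)
=(-q^{1/2})^{\varepsilon([E],[E'])}\langle(1-q)\rho(E,E')x\rangle .
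\]
Combining this with \eqref{eq:contraction}, we obtain
\begin{equation}\label{eq:Omega}
\Omega_A=\sum_{(E_a)\text{ normalized}}X^{\sum_a[E_a]}\prod_ac_{E_a}
\prod_{a\ne b}\varphi_{E_a,E_b}(z_b/z_a)\;{:}\prod_aV_{E_a}(z_a){:}\,.
\end{equation}
Here and below, statements about operators refer to their matrix elements, which are
meromorphic functions. In particular $\Omega_A$ does not depend on the order of $A$.
The summand in \eqref{eq:Omega} makes sense for arbitrary half-strips $E_a\subset S_{i_a}$,
and we call it the \emph{term} of $(E_a)$. The order of $\varphi_{E,E'}(x)$ at
$x=t^{-\la}$ is $\chi_0(E+\la,E')$.

\subsection{Cancellation of poles}

Fix $a\ne b$, the half-strips $E_c$ for $c\ne a,b$, and a divisor $z_a=t^\la z_b$ on
which some term has a zero or a pole. Translate $E_a,E_b$ and rescale $z_a,z_b$
accordingly. In this way they become half-strips $E\subset S$, $E'\subset S'$ in $\Xi$,
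with variables $z,w$, and the divisor becomes $z=w$.

\begin{lem}\label{lem:cancel}
(i) Let $S,S'$ belong to different sides. The sum of the terms with a given function
$1_E+1_{E'}$ is finite, and it is regular at $z=w$.

(ii) Let $S=S'$ and $o\in S$. The sum of the terms with given $1_E+1_{E'}$ and given
$E\cap(o+\Z\la_e)$ vanishes at $z=w$.
\end{lem}

\begin{proof}
Let $Y$ be the finite set of boxes in $S\cap S'$ at which $1_E+1_{E'}=1$. Each component
of $Y$ lies wholly in $E$ or wholly in $E'$. Being an upper set is a condition on single
arrows, so it restricts each component separately. Let $C_1,\dots,C_r$ be the components
which may be given to either half-strip. The pairs in the sum are then
\[
E=E_0\cup\bigcup_{j\in J}C_j,\qquad E'=E'_0\cup\bigcup_{j\notin J}C_j,
\qquad J\subset\{1,\dots,r\},
\]
where $E_0,E_0'$ are half-strips.

The order of the term of $(E_0,E'_0)$ at $z=w$ is $m=\chi_0(E_0,E_0')+\chi_0(E_0',E_0)$.
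In case (i) no set can be moved from one of $E_0,E'_0$ to the other, so $m\ge0$ by Lemma
\ref{lem:euler}(iii). In case (ii) every component of $Y$ can be moved unless it meets
$o+\Z\la_e$, and by (D1) at most one component does. So $m\ge1$ by Lemma
\ref{lem:euler}(ii).

Since $E_0$ and $E_0\cup C_j$ are upper sets, $\chi_0(E_0,C_j)=0$ and $\chi_0(C_j,C_k)=0$
for $j\ne k$. By Lemma \ref{lem:euler}, $\chi_0(P,P)=1$ for $P=C_j$, $E_0$ and
$E_0\cup C_j$. Hence $\chi_0(C_j,E_0)=-1$. The same holds with $E_0'$ in place of $E_0$.

Now expand the term of $J$ by bilinearity of $\chi$. Attach to $C_j$ a variable $x_j$,
equal to $z$ for $j\in J$ and to $w$ otherwise. The zero mode is independent of $J$. The
constant terms of $\chi$ just computed contribute $\sh(w/z)^{-1}$ for each $j\in J$, and
$\sh(z/w)^{-1}$ for each $j\notin J$. The other factors involving the $C_j$ come from
non-constant monomials of $\chi$, from the remaining $E_c$, and from $V_{C_j}(x_j)$. They
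form a single function $\Phi(x_1,\dots,x_r;z,w)$, independent of $J$ and holomorphic near
$x_1=\dots=x_r=z=w$. So the sum is obtained from the term of $(E_0,E_0')$ by changing the
zero mode and inserting under the normal ordering
\[
\sh(w/z)^{-r}\sum_J(-1)^{r-|J|}\,\Phi\big|_{x_j=z\ (j\in J),\ x_j=w\ (j\notin J)} .
\]
An $r$-fold difference is $O((z-w)^r)$. Thus the sum has order at least $m$.
\end{proof}

\begin{lem}\label{lem:poles}
Let all variables belong to one side. There is a $K\ge0$, independent of $\tau$, with the
following properties.

(i) The poles of $\Omega_A$ are simple. They lie at $z_a=\nu_1p^kz_b$ with $i_b=i_a+1$, or
at $z_a=\nu_2p^kz_b$ with $i_b=i_a-1$, where $k\ge-K$.

(ii) If $i_a=i_b$, then $\Omega_A$ vanishes at $z_b=p^kz_a$ for all $k$, and at
$z_b=hp^kz_a$ for $k\ge K$.

(iii) If $i_a=i_b$, the restriction of $\Omega_A$ to $z_b=hp^kz_a$ has at most simple poles
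at $z_c\in\nu_1p^{\Z}z_a$ and $z_c\in\nu_2p^{\Z}z_a$.
\end{lem}

\begin{proof}
The vanishing at $z_b=p^kz_a$ is Lemma \ref{lem:cancel}(ii). The other claims in (i) and
(ii) hold term by term, by Lemma \ref{lem:euler}(ii).

For (iii), we may assume that $i_c$ allows such a pole. After translation, $E_b\subset S$,
$E_a\subset S+\one$, and $E_c$ lies in a strip with offset $(1,0)$ or $(0,1)$ from $S$. A
term vanishes on $z_b=hp^kz_a$ unless $E_a-\one\subset E_b$. In that case, by
\eqref{eq:serre}, its order in $z_c$ is
\[
\chi_0(E_b,E_c)+\chi_0(E_c,E_a)=-1_{E_c}(f(E_b))-1+1_{E_c}(f(E_a-\one))\ge-1 .\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Contours}\label{sec:contours}

Consider a function
\begin{equation}\label{eq:F}
F=\frac{H(z)}{\prod_l(c_lz_{b_l}/z_{a_l};p_l)_\infty},
\end{equation}
where $H$ is holomorphic on $(\C^\times)^A$, the product is finite, and $0\le|p_l|<1$. We
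regard $l$ as an edge from $a_l$ to $b_l$. If all $|c_l|<1$, let $\oint F$ be the integral
over the unit circles against $\prod_adz_a/(2\pi\sqrt{-1}z_a)$. In general we define
$\oint F$ by analytic continuation in the $c_l$. By Lemma \ref{lem:cont} this is possible
provided that
\begin{equation}\label{eq:nocycle}
\prod_{l\in\gamma}c_lp_l^{k_l}\ne1\quad
\text{for every directed cycle $\gamma$ and all $k_l\ge0$.}
\end{equation}
The value is unchanged if a variable is rescaled. It is also unchanged if numerator and
denominator are multiplied by the factor of a new edge, as long as \eqref{eq:nocycle} holds.
Indeed both statements are clear for small $c_l$.

By Lemma \ref{lem:poles}, the function $\Omega_A$ for one side has the form \eqref{eq:F},
with $p_l=p$ and $c_l\in\nu_1p^\Z\cup\nu_2p^\Z$. Since $\tau$ is generic,
\eqref{eq:nocycle} holds for \emph{every} collection of such edges.

\subsection{Integrals of motion}

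Fix a side $e$ and put $\kappa_i=\kappa(\delta_{e,i})$. Let $\mathcal T_e$ be the space of
holomorphic functions on $(\C^\times)^n$ satisfying
\[
\vartheta(y_0,\dots,py_i,\dots,y_{n-1})
=\kappa_i^{-1}p^{-C_{ii}/2}\prod_jy_j^{-C_{ij}}\cdot\vartheta(y_0,\dots,y_{n-1}).
\]
Write $\kappa_i=\mathsf u_i/\mathsf u_{i+1}$. Comparing Laurent coefficients, one finds the
basis
\begin{equation}\label{eq:basis}
\vartheta_m=\sum_{\substack{k\in\Z^n\\ \sum_jk_j=m}}\ \prod_{j\in\Z/n\Z}
\mathsf u_j^{k_j}\,p^{k_j(k_j-1)/2}\,y_j^{k_j-k_{j+1}},\qquad 0\le m<n .
\end{equation}
For $n=1$ the space consists of the constants.

Let $A$ consist of $N$ variables of each color of $e$. Let $y_A$ be the vector with
components $y_i=\prod_{i_a=i}z_a$. For $\vartheta\in\mathcal T_e$ we define
\[
\bI^e_N(\vartheta)=\oint\ \prod_{a\in A}^{\curvearrowright}T^e_{i_a}(z_a)\cdot
\prod_{a<b}\omega_{ab}(z_b/z_a)\cdot\vartheta(y_A).
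\]
This operator preserves the degree in $\cF$. On each graded piece it is a finite matrix
with entries in $\cA$. By Lemma \ref{lem:cont}, the coefficients of $\bI^e_N(\vartheta_m)$
are meromorphic in $\tau$ on the connected domain $|p_e|<1$.

\begin{lem}\label{lem:shift}
In a term of $\vartheta(y_A)\Omega_A$, replacing $E_a$ by $E_a+\la_e$ has the same effect as
replacing $z_a$ by $pz_a$. This remains true if currents of other sides are inserted.
\end{lem}

\begin{proof}
The claim is clear for $c_E$, for $V_E$, and for the factors $\varphi$ involving another
side. For $E\subset S_i$ and $E'\subset S_j$, the definition of $\varphi$ gives
\[
\frac{\varphi_{E+\la_e,E'}(x)\,\varphi_{E',E+\la_e}(1/x)}
{\varphi_{E,E'}(x/p)\,\varphi_{E',E}(p/x)}
=\Bigl(\frac{p^{1/2}}x\Bigr)^{C_{ij}}
\Bigl(\frac{\nu_1}{\nu_2}\Bigr)^{(\delta_{j,i+1}-\delta_{j,i-1})/2}.
\]
Put $x=z_b/z_a$. The product over $b\ne a$ is $p^{-C_{ii}/2}\prod_jy_j^{-C_{ij}}$. The zero
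mode is multiplied by $\kappa_i^{-1}$. Together these make up the multiplier of $\vartheta$.
\end{proof}

\subsection{Main theorems}

The following statements hold for every convex lattice polygon $\Delta$ and every consistent
dimer model with polygon $\Delta$.

\begin{thm}\label{thm:comm}
The integrals of motion of one side commute:
\[
[\bI^e_N(\vartheta),\bI^e_{N'}(\vartheta')]=0
\qquad\text{for }N,N'\ge1\text{ and }\vartheta,\vartheta'\in\mathcal T_e .
\]
\end{thm}

\begin{thm}\label{thm:duality}
The integrals of motion of different sides $e\ne e'$ commute:
\[
[\bI^e_N(\vartheta),\bI^{e'}_{N'}(\vartheta')]=0
\qquad\text{for }N,N'\ge1,\ \vartheta\in\mathcal T_e,\ \vartheta'\in\mathcal T_{e'} .
\]
\end{thm}

\begin{thm}\label{thm:indep}
Let $e$ be a side of length $n$. For $(\tau,\kappa)$ outside a countable union of proper
analytic subsets, the operators $\bI^e_N(\vartheta_m)$ with $N\ge1$ and $0\le m<n$ are
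algebraically independent.
\end{thm}

A perfect matching $D$ determines a lattice point $v(D)\in\Delta$: a closed walk of degree
$\la$ contains $\la(v(D))$ arrows of $D$, counted with signs. The coboundary of a vertex of
$Q$ is the boundary of the corresponding face of the dimer graph.

\begin{prop}\label{prop:vacuum}
Let $e$ have length one. There is a bijection $D\mapsto E(D)$ from the perfect matchings
with $\la_e(v(D))=1$ to the normalized half-strips. If $v(D)=v(D')$, then $D-D'$ is the
coboundary of $[E(D)]-[E(D')]\in\Z^I$. With non-zero constants $c_v$,
\[
\langle0|\bI^e_1(1)|0\rangle=\sum_{v\in\Delta\cap\Z^2,\ \la_e(v)=1}c_vH_v,
\qquad H_v=\sum_{v(D)=v}X^{[E(D)]} .
\]
\end{prop}

Thus $H_v$ is the generating function of the matchings at $v$ in the face variables. Up to
a monomial normalization, it is the quantum Hamiltonian of \cite{GK} at $v$.

\begin{ex}
For a triangle we may take $\Xi=\Z^3$. The strips are then lines and the half-strips are
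rays.

(a) Let the vertices be $(0,0),(n,0),(0,1)$. Each short side has one current, a sum of $n$
vertex operators. The long side has $n$ currents, each a single vertex operator. These are
the basic $W$-currents and one set of screening currents of type $A_{n-1}$. Our integrals
have the form of the local and non-local IMs of \cite{FKSW,KS}.

(b) Let the vertices be $(0,0),(2,0),(0,2)$. We obtain three pairs of two-term currents in
four bosons, as in \cite{FJM3}.

(c) Let the vertices be $(1,0),(0,1),(-1,-1)$, which corresponds to local $\mathbb P^2$.
With a suitable $\la'_e$, each of the three sides has a current
\[
T(z)=\sum_{i\in\Z/3\Z}X_iV_{E_i}(z),\qquad X_{i+1}X_i=qX_iX_{i+1},
\]
and $X_0X_1X_2$ is central. The vacuum value $X_0+X_1+X_2$ is the quantized mirror curve
$e^x+e^y+e^{-x-y}$. The theorems extend this operator to three infinite, mutually commuting
families.
\end{ex}

\section{Proof of Theorem \ref{thm:comm}}\label{sec:comm}

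\subsection{An identity of theta functions}

Let $U$ consist of $N+N'$ variables of each color. We consider decompositions
$U=A\sqcup B$ in which $A$ has $N$ variables of each color, and set
\[
k_A=\frac{\vartheta(y_A)\vartheta'(y_B)}{\prod_{a\in A,\,b\in B}\omega_{ab}(z_b/z_a)},
\qquad
k'_A=\frac{\vartheta(y_A)\vartheta'(y_B)}{\prod_{a\in A,\,b\in B}\omega_{ba}(z_a/z_b)} .
\]

\begin{prop}[{\cite[Appendix A]{FJM4}}]\label{prop:theta}
For all $n\ge1$ and $\vartheta,\vartheta'\in\mathcal T_e$ we have $\sum_Ak_A=\sum_Ak'_A$.
\end{prop}

Earlier versions are in \cite{R,FKSW,KS}. In \cite{FJM4} the identity is written in additive
variables. The exponential factor converting it to the form above is the same in all terms.

The theorem is not immediate from Proposition \ref{prop:theta}. In general there is no range
of parameters in which the product of two IMs is an integral over a common circle, so we
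must keep track of residues.

\subsection{Moving the contours}

By analytic continuation we may assume $|\nu_1|,|\nu_2|<|p|^K$ and $|h|\notin|p|^\Z$. Each IM
is then an integral over unit circles. Put $\Omega=\Omega_U$. For large $R$,
\[
\bI^e_N(\vartheta)\bI^e_{N'}(\vartheta')
=\int_{|z_a|=R\ (a\in A),\ |z_b|=R^{-1}\ (b\in B)}\Omega\,k_A .
\]
We decrease $R$ to $1$.

Consider the poles of $\Omega k_A$ between $a\in A$ and $b\in B$, and let $\nu$ stand for
$\nu_1$ or $\nu_2$. The poles $z_b=\nu p^kz_a$ of $\Omega$ are cancelled by zeros of $k_A$.
The poles $z_a=\nu p^kz_b$ are not met for $R\ge1$. The poles $z_b=p^kz_a$ of $k_A$ are
cancelled by Lemma \ref{lem:poles}(ii). So we meet only the simple poles
\[
z_b=\gamma z_a,\qquad i_a=i_b,\quad\gamma\in hp^\Z,\quad|\gamma|<1 .
\]
By Lemma \ref{lem:poles}(ii), only finitely many $\gamma$ occur.

Near $R=|\gamma|^{-1/2}$, the numerator is divisible by the Vandermonde products of the moving
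variables of each color in $A$ and in $B$. By Cauchy's determinant formula, the integrand is
therefore a sum of terms whose poles involve disjoint pairs $(a,b)$. Crossing this value of
$R$ adds the residues for all sets of disjoint pairs. We leave each such pair at
$|z_a|=|\gamma|^{-1/2}$, and continue to move the unpaired variables.

We claim that an unpaired variable $z_c$ meets no pole coming from a pair $(a,b)$. It moves in
the region $|z_b|<|z_c|<|z_a|$, and there are three cases.
\begin{itemize}
\item The poles $z_a=\nu p^kz_c$ and $z_c=\nu p^kz_b$ of $\Omega$ lie outside this region.
\item The other poles of $\Omega$ lie at $z_c\in\nu p^\Z z_a$. They are simple by Lemma
\ref{lem:poles}(iii). The function $k_A$ vanishes there, through $\omega_{ac}$ if $c\in B$ and
through $\omega_{cb}$ if $c\in A$.
\item The poles of $k_A$ are simple and lie at $z_c\in p^\Z z_a$ or $z_c\in p^\Z z_b$, with
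$i_c=i_a$. They are cancelled by Lemma \ref{lem:poles}(ii).
\end{itemize}
Hence the process continues in the same way down to $R=1$. Pairs do not move after they are
formed, so every residue remains holomorphic near its contour.

Let $\pi$ run over all sets of disjoint ordered pairs $(a,b)$ of equal color in $U$, each pair
labeled by some $\gamma\in hp^\Z$ with $|\gamma|<1$. Let $\Res_\pi F$ be the restriction of
$F\prod_\pi(1-z_b/\gamma z_a)$ to the subvariety where all $z_b=\gamma z_a$. Let $\Gamma_\pi$ be
the torus in this subvariety with $|z_a|=|\gamma|^{-1/2}$ for the pairs and $|z_c|=1$ for the
unpaired variables. We have shown that
\[
\bI^e_N(\vartheta)\bI^e_{N'}(\vartheta')=J(\Omega k_A),\qquad
J(F)=\sum_\pi\int_{\Gamma_\pi}\Res_\pi F .
\]
Indeed $\Res_\pi(\Omega k_A)=0$ unless all pairs of $\pi$ lie in $A\times B$.

The linear functional $J$ does not refer to $A$. Exchanging the roles of $A$ and $B$ gives
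$\bI^e_{N'}(\vartheta')\bI^e_N(\vartheta)=J(\Omega k'_A)$. Summing over $A$ and applying
Proposition \ref{prop:theta} proves Theorem \ref{thm:comm}. \qed

\section{Proof of Theorem \ref{thm:duality}}\label{sec:duality}

\subsection{Outline of proof}

Denote the variables of $\bI^e_N(\vartheta)$ by $z_a$, $a\in A$, and those of
$\bI^{e'}_{N'}(\vartheta')$ by $w_b$, $b\in B$. Put $p=p_e$ and $p'=p_{e'}$. Then
\begin{equation}\label{eq:indep}
p^kp'^{\,l}=1\quad\text{only if}\quad k=l=0 .
\end{equation}
Let $G$ be the free abelian group generated by the shifts $z_a\mapsto pz_a$ and
$w_b\mapsto p'w_b$. Let $G_{ab}\cong\Z^2$ be the subgroup which shifts only $z_a$ and $w_b$.

Let $\cO$ be the ring of functions \eqref{eq:F} of all the variables in which every edge lies
inside $A$ or inside $B$ and is of the kind allowed for that side in Section
\ref{sec:contours}. It is stable under $G$. A \emph{cross divisor} of type $(a,b)$ is a divisor
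$w_b=cz_a$ with $c\in\C^\times$. Let $\cM$ be obtained from $\cO$ by inverting the equations of
all cross divisors.

We say that $F\in\cM$ is \emph{balanced} if, for every cross divisor $D$ of type $(a,b)$,
\[
\sum_{g\in G_{ab}}gF\quad\text{has no pole along }D .
\]
In this sum we keep only the terms which are singular along $D$. By \eqref{eq:indep} there are
finitely many of them.

\begin{prop}\label{prop:criterion}
A balanced function lies in $\cO+\sum_{g\in G}(1-g)\cM$.
\end{prop}

The proof uses only \eqref{eq:indep} and the stability of $\cO$ under $G$. It does not depend on
which edges are allowed inside $A$ and $B$.

Let us deduce the theorem. Let $F$ be a matrix element of
$\vartheta(y_A)\vartheta'(y_B)\Omega_{A\sqcup B}$. Lemma \ref{lem:cancel}(ii) allows arbitrary
further currents, so $F\in\cM$ by the proof of Lemma \ref{lem:poles}. By Lemma \ref{lem:shift},
summing over $G_{ab}$ lets $E_a$ and $E_b$ run over all half-strips in their strips. Hence $F$ is
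balanced by Lemma \ref{lem:cancel}(i).

Define functionals $\oint^+$ and $\oint^-$ on $\cM$ by treating the cross divisors as edges with
nome $0$. For $\oint^+$ all these edges go from $A$ to $B$, and for $\oint^-$ from $B$ to $A$. No
directed cycle contains such an edge, so \eqref{eq:nocycle} holds. Both functionals are
$G$-invariant, and they agree on $\cO$. By Proposition \ref{prop:criterion},
\[
\oint^+F=\oint^-F .
\]

It remains to identify the two sides. Multiply the $c_l$ of the edges inside $A$ and $B$ by a
small parameter. Then $\oint^+$ is the integral over circles with $|w_b|\ll|z_a|$. It extracts
the part of degree zero in $w$ from the expansion in this region. For the product
$\Omega_A\Omega_B$, this part is the finite sum over intermediate states of one degree.
Continuing the parameter back to $1$, we see that $\oint^+F$ is the matrix element of
$\bI^e_N(\vartheta)\bI^{e'}_{N'}(\vartheta')$. In the same way $\oint^-F$ is the matrix element of
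the opposite product. This proves Theorem \ref{thm:duality}.

\subsection{Partial fractions}

Regard cross divisors as edges of a graph on $A\sqcup B$. Let $\cM_r$ be spanned by the functions
\begin{equation}\label{eq:gen}
\phi/(\ell_1\cdots\ell_j)^k,\qquad\phi\in\cO,\quad j\le r,\quad k\ge0,
\end{equation}
where $\ell_1,\dots,\ell_j$ are the equations $1-w_b/cz_a$ of cross divisors forming a forest.
Then $\cM_0=\cO$ and $\cM=\bigcup_r\cM_r$. Indeed, suppose that a denominator contains a cycle.
Either its equations generate the unit ideal, or the first of them, in a fixed order, lies in the
ideal of the others. So we can lower an exponent or transfer it to an earlier divisor. This
process terminates.

A forest with $r\ge1$ edges cuts out a connected subvariety $Z$ of codimension $r$, which we call
a flat. Suppose that a denominator allowed in $\cO$ vanishes on $Z$. Then
$\ell_1^k,\dots,\ell_r^k$ generate the unit ideal of $\cO$, and \eqref{eq:gen} lies in
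$\cM_{r-1}$. We discard such flats. For the others, the restrictions of elements of $\cO$ to $Z$
form a ring $\cO_Z$.

Choose a root in each tree. Let $u=(u_1,\dots,u_r)$ be the logarithms of the ratios of the other
variables to their roots, normalized to vanish on $Z$. For $a,b$ in the same tree there is exactly
one cross divisor $D_{ab}\supset Z$ of type $(a,b)$. It is given by a linear form in $u$. Let $\cG$
be spanned by the inverses of those products of these forms whose factors span all linear forms.
It is graded, in degrees $\le-r$. Let $\cG^{ab}\subset\cG$ be spanned by the fractions which do not
involve the form of $D_{ab}$.

By \cite[Theorem 1]{BV}, the ring of rational functions of $u$ with poles on these hyperplanes is
$\cG\oplus\mathcal N$. Here $\mathcal N$ is spanned by the fractions with polynomial numerator whose
denominator factors do not span. Expand $F\in\cM_r$ into homogeneous functions of $u$ at a generic
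point of $Z$, and project to $\cG$. This defines a linear map
\[
\sigma_Z:\cM_r\to\cO_Z\otimes\cG .
\]
It kills \eqref{eq:gen} unless the $\ell_i$ cut out $Z$. If $F$ has no pole along $D_{ab}$, then
$\sigma_ZF\in\cO_Z\otimes\cG^{ab}$, by the same theorem for the smaller arrangement. Also
$\bigcap_{a,b}\cG^{ab}=0$, since an element of the intersection is a polynomial.

\begin{lem}\label{lem:section}
(i) The map $\sigma_Z$ has a $\C$-linear right inverse $s_Z$ with the following properties. The
cross poles of functions in its image lie on divisors containing $Z$. Functions in
$s_Z(\cO_Z\otimes\cG^{ab})$ have no cross pole of type $(a,b)$.

(ii) If $F\in\cM_r$ and $\sigma_ZF=0$ for all flats $Z$ of codimension $r$, then $F\in\cM_{r-1}$.
\end{lem}

\begin{proof}
(i) Choose a linear right inverse $\phi\mapsto\tilde\phi$ of the restriction $\cO\to\cO_Z$. Set
\[
s(\phi\otimes\psi)=\tilde\phi\sum_{m\in\Z^r}
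\bigl(\psi\,e^{u_1^2+\dots+u_r^2}\bigr)(u+2\pi\sqrt{-1}\,m).
\]
The series converges to a meromorphic function of the $e^{u_i}$. Its poles lie on those $D_{ab}$
which occur in $\psi$. So $s$ takes values in $\cM_r$ and has both required properties. Near
$u=0$, a term with $m\neq0$ has poles only along forms vanishing at $m$, and these do not span.
Hence $\sigma_Zs-1$ strictly raises the degree in $\cG$, and is locally nilpotent. It also preserves
each $\cO_Z\otimes\cG^{ab}$. We take $s_Z=s(\sigma_Zs)^{-1}$.

(ii) It suffices to show that $F-s_Z\sigma_ZF\in\cM_{r-1}$ when $F$ is a function \eqref{eq:gen}
whose forest cuts out $Z$. The construction in (i) introduces no new cross divisors, so this
difference is again of the form $\phi/(\ell_1\cdots\ell_r)^k$. It is killed by $\sigma_Z$. The roots
and the $\ell_i$ form global coordinates. The vanishing of $\sigma_Z$ says that the Taylor expansion
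of $\phi$ along $Z$ has no monomial with all exponents less than $k$. The same then holds for the
holomorphic numerator of $\phi$. By Taylor's formula $\phi\in(\ell_1^k,\dots,\ell_r^k)$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:criterion}}

Let $F\in\cM_r$ be balanced, with $r\ge1$. We shall subtract total differences from $F$ to obtain
a balanced element of $\cM_{r-1}$. The proposition then follows by induction.

Choose one flat $Z$ in each $G$-orbit of flats of codimension $r$. Let $G_Z$ be the subgroup which
shifts only the non-isolated vertices of its forest. By \eqref{eq:indep}, $G_Z$ acts simply
transitively on the orbit of $Z$. Put
\[
F_Z=\sum_{g\in G_Z}g^{-1}s_Z\sigma_Z(gF).
\]
This is a finite sum, and it is non-zero for finitely many $Z$. We have
$\sigma_Z(gF_Z)=\sigma_Z(gF)$ for all $g\in G_Z$, and $F_Z$ is killed by the maps $\sigma$ of the
other orbits. By Lemma \ref{lem:section}(ii),
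\[
F-\sum_ZF_Z\in\cM_{r-1}.
\]
It remains to show that each $F_Z$ is a sum of total differences and is balanced.

Let $a,b$ lie in the same tree, so that $G_{ab}\subset G_Z$. Since $F$ is balanced,
\begin{equation}\label{eq:coset}
\sum_{g\in G_{ab}}\sigma_Z(gg_0F)\in\cO_Z\otimes\cG^{ab}\qquad\text{for all }g_0\in G_Z .
\end{equation}
Summing over cosets, we see that $\sum_{g\in G_Z}\sigma_Z(gF)$ lies in every
$\cO_Z\otimes\cG^{ab}$. It therefore vanishes, and
\[
F_Z=\sum_{g\in G_Z}(g^{-1}-1)\,s_Z\sigma_Z(gF).
\]

If $a,b$ are not in the same tree, $F_Z$ has no pole of type $(a,b)$. If they are, the polar part of
$\sum_{g\in G_{ab}}gF_Z$ along a divisor of type $(a,b)$ equals that of
\[
\sum_{g_0\in G_Z}g_0^{-1}s_Z\Bigl(\sum_{g\in G_{ab}}\sigma_Z(gg_0F)\Bigr).
\]
By \eqref{eq:coset} and Lemma \ref{lem:section}(i), no summand has a pole of this type. Hence $F_Z$ is
balanced. \qed

\section{Proof of Theorem \ref{thm:indep} and Proposition \ref{prop:vacuum}}\label{sec:indep}

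\subsection{Algebraic independence}

Give $\bI^e_N$ the weight $N$. The zero modes separate different weights. So it suffices to show that
the monomials of a given weight are linearly independent at some value of the parameters.

At first impose only the relations $X^{\delta_{e,i}}=\kappa_i$ of the side $e$. Order the zero modes by
a generic linear form vanishing on the $\delta_{e,i}$. The normalized half-strips in $S_i$ have distinct
classes modulo the $\delta_{e,j}$. So $T^e_i$ has a unique leading term, say the one for $E_i$. It is
enough to prove independence of the leading coefficients. This gives independence over the Laurent
polynomials in the remaining central elements, and hence for generic values of these elements.

By Lemma \ref{lem:euler}(ii) and \eqref{eq:serre}, $\chi(E_i,E_j)$ is obtained from $\bar\chi_{ij}$ by
replacing $\nu_1,\nu_2$ with $\nu_1p^{k_i},\nu_2p^{-k_i}$ on the link between $i$ and $i+1$, for some
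$k_i\in\Z$. Rescale the variables of color $i$ by $p^{d_i}$, where $k_i+d_{i+1}-d_i$ is independent of
$i$. This replaces $\vartheta(y)$ by $y^{NCd}\vartheta(p^{Nd}y)$, which is an automorphism of
$\mathcal T_e$. After renaming $\nu_1,\nu_2$, we are reduced to the operators
\[
\oint\vartheta_m(y_A)\prod_{a\ne b}\langle\bar\chi_{i_ai_b}z_b/z_a\rangle\;
{:}\prod_aU_{i_a}(z_a){:}\,.
\]
Here the $U_i(z)$ are vertex operators in $n$ linearly independent bosons, with contractions
$\langle(1-q)\bar\chi_{ij}x\rangle$.

The matrix $\chi$ on $I$ has non-zero determinant, since $\mu$ is a M\"obius function. So the Fock
representation is faithful for very general $\tau$, and we may work with normally ordered symbols.
Linear independence of finitely many symbols is an open condition, so we may specialize. At
$\nu_1=\nu_2=p^{1/2}$ we have $q=1$, and symbols multiply as commuting power series. Let $p\to0$ next.
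Finally let $\mathsf u_1\gg\dots\gg\mathsf u_{n-1}\gg\mathsf u_0$ in \eqref{eq:basis}, so that
$\vartheta_m$ becomes a multiple of $y_m/y_0$.

Write the symbol of $U_i(z)$ as $\sum_kU_{i,k}z^{-k}$. The $U_{i,k}$ are algebraically independent:
$U_{i,k}$ begins with the $k$-th oscillator for $k\ne0$, and the quadratic part of $U_{i,0}$ involves
oscillators of all degrees. Put $d^{\,i}_{N,k}=\det(U_{i,k+a-b})_{a,b=1}^N$. Up to constants, the
limiting symbols are
\[
\prod_id^{\,i}_{N,0}\quad(m=0),\qquad
\frac{d^{\,m}_{N,1}\,d^{\,0}_{N,-1}}{d^{\,m}_{N,0}\,d^{\,0}_{N,0}}\prod_id^{\,i}_{N,0}\quad(m\ne0).
\]
For a fixed sign, each member of the sequence
$d^{\,i}_{1,0},d^{\,i}_{1,\pm1},d^{\,i}_{2,0},d^{\,i}_{2,\pm1},\dots$ involves a new variable. So these
determinants are algebraically independent, and so are the limiting symbols. \qed

\subsection{The vacuum value}

Let $n=1$ and $S=S_0$, so that $S/\Z\la_e=I$. A half-strip $E$ defines the height function
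$\eta_E(\xi)=\max\{k\mid\xi-k\la_e\in E\}$ on $S$. The arrows of a face which lie in $S$ form a path from
some $\xi$ to a box $\le\xi+\la_e$. So $\eta_E$ increases at most once along this path.

Put into $D$ the arrows of $S$ along which $\eta_E$ increases. Add the arrows of $D_1\cap D_2$ whose two
faces are not yet covered. The faces along the zigzag path of $e$ form a cycle, with left and right faces
alternating. Exactly one left face and one right face are covered, because each of the two sequences in the
proof of Lemma \ref{lem:euler}(ii) moves by $\la_e$ in one period. The remaining faces form two chains of
even length, and these are matched by zigzag arrows in a unique way. We obtain a perfect matching with
$\la_e(v(D))=1$.

Conversely, such a matching is the coboundary of a function $\eta$ on $\Xi$ with
$\eta(\xi+\la)=\eta(\xi)+\la(v(D))$. It gives back $E=\{\xi\in S\mid\eta(\xi)\ge0\}$ up to translation.
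This is the required bijection.

We have $\eta_E-\eta_{E'}=[E]-[E']$ as functions on $I$. Subtracting the coboundary of this function from
$D-D'$ leaves a cocycle which vanishes on the arrows of $S$. Such a cocycle is a multiple of $D_1-D_2$, and
the multiple is zero if $v(D)=v(D')$.

It remains to see that $c_E$ depends only on $v=v(D)$. By Lemma \ref{lem:euler}(ii), the offsets $(0,0)$ and
$(1,1)$ do not contribute to $\rho(E,E)$. The arrow $\xi^k\to f(E)$ in the proof of that lemma is not in $D$,
because its face through $\xi^{k+1}+\one$ is already covered. Hence $\eta(f(E))=\eta(\xi^k)=0$. So for the
other two offsets, $\chi_0(E+\la,E)$ equals $-1$ if $\la(v)\ge0$ and $0$ otherwise. \qed

\appendix
\section{Continuation of the integrals}\label{app}

\begin{lem}\label{lem:cont}
The integral of \eqref{eq:F} over the unit circles extends meromorphically from $|c_l|<1$ to all $c_l\in\C$,
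jointly with the $p_l$ and with any parameters on which $H$ depends holomorphically. It is holomorphic
wherever \eqref{eq:nocycle} holds.
\end{lem}

\begin{proof}
First let all $p_l=0$, and write $H=\sum_mH_mz^{-m}$. The integral is $\sum_mH_mR_m(c)$, where
$R_m=\sum_kc^k$ is summed over the non-negative integer flows $k$ on the edges with divergence $m$. Let the
graph have $s$ simple directed cycles, and put $P=\prod_\gamma(1-c^\gamma)$, the product over these cycles.

The coefficient of $c^k$ in $PR_m$ is a signed count of the sets of cycles which can be subtracted from $k$.
It is at most $2^s$ in absolute value. It vanishes if $k_l\ge s$ along some cycle, since adding or removing
that cycle reverses the sign. Otherwise the edges with $k_l\ge s$ form an acyclic graph, which forces
$|k|=O(1+|m|)$. Thus $PR_m$ is a polynomial, bounded by $\mathrm{const}^{1+|m|}$ on any compact set. The
$H_m$ decay faster than any exponential. Hence $P$ times the integral is entire in $c$.

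In general we substitute
\[
\frac1{(x;p)_\infty}=\frac1{(p;p)_\infty}\sum_{j\ge0}
\frac{(-1)^jp^{j(j+1)/2}}{(1-p)\cdots(1-p^j)}\,\frac1{1-p^jx}.
\]
The integral becomes a series of integrals of the first kind, with parameters $c_lp_l^{j_l}$. These stay in
a bounded set, so the series converges locally uniformly away from the poles.
\end{proof}

\end{document}
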